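\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Ham}{\mathfrak H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title{Unbounded quasilocal angular momentum and the uniqueness of Wang--Yau observers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study for which observers the quasilocal energy of a surface has a lower bound that depends only on its metric. We construct vacuum initial data on the ball whose boundary is the unit round sphere, has spacelike mean curvature vector $H$, and carries arbitrarily large angular momentum. Without symmetry, quasilocal angular momentum is therefore not controlled by size and energy. Among maximal data its largest value is shown to be comparable to $\log(1/\min|H|)$. The same data single out the observers of Wang and Yau: on the round sphere, the energy with static potential $V$ is bounded below for every time function if and only if $V$ is constant. In particular, the quasilocal energies with anti-de Sitter, de Sitter and Schwarzschild reference are unbounded below in vacuum, at convex isometric embeddings arbitrarily close to the standard one.
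\end{abstract}

\section{Introduction}

In \cite{cwy0}, the quasilocal energy of \cite{wy1} and \cite{wy2} is minimized near infinity over isometric embeddings and observers. This article concerns a question that precedes any such minimization: for which observers is the energy bounded below?

Let $(\Omega,g,k)$ be a compact oriented 3-dimensional initial data set with connected boundary $\Sigma$ and outward normal $\nu$. Its energy and momentum densities are
\[
\mu=\tfrac12\left(R+(\tr k)^2-|k|^2\right),\qquad \mathcal J=\dv\left(k-(\tr k)g\right),
\]
and the dominant energy condition is $\mu\geq|\mathcal J|$. Let $\sigma$ be the induced metric of $\Sigma$, $H_\nu$ its mean curvature in $\Omega$, and $P=\tr_\Sigma k$. We call the data a \emph{filling} of $\sigma$ if $H_\nu>|P|$. The mean curvature vector $H$ is then spacelike. Its norm and the connection one-form in mean curvature gauge are given by
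\begin{equation}\label{data}
H_\nu=|H|\cosh B,\qquad P=|H|\sinh B,\qquad \alpha_H=-k(\nu,\cdot)|_\Sigma+dB.
\end{equation}
A filling is \emph{maximal} if $\tr k=0$. A \emph{vacuum ball} with cosmological constant $\Lambda$ is a maximal filling by the 3-ball with $\dv k=0$ and $R-|k|^2=2\Lambda$. We take $\Lambda=0$ unless it is mentioned.

An observer along $\Sigma$ is described by a lapse $N>0$ and a shift vector field $\beta$. The surface Hamiltonian of \cite{by}, taken in the canonical gauge of \cite{wy2}, is
\begin{equation}\label{ham}
\Ham(N,\beta)=\int_\Sigma\left[\Phi(N|H|,\dv\beta)-\alpha_H(\beta)\right]d\Sigma,
\end{equation}
where
\begin{equation}\label{Phi}
\Phi(z,w)=\sqrt{z^2+w^2}-w\sinh^{-1}\frac wz=\min_{b\in\R}\,(z\cosh b-bw).
\end{equation}
Let $X$ be an isometric embedding of $\sigma$ into a static spacetime with static potential $V$. Let $\tau$ be its time function and $\widehat\Sigma$ its projection to a static slice. The quasilocal energy of \cite{cwy3} and \cite{cwwy} is
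\begin{equation}\label{energy}
8\pi E(\Sigma,X)=\int_{\widehat\Sigma}V\widehat H\,d\widehat\Sigma-\Ham\left(V\sqrt{1+V^2|\nabla\tau|^2},\,V^2\nabla\tau\right).
\end{equation}
The Wang--Yau energy is the case of Minkowski space with $V=1$. The first term does not depend on the filling, so a lower bound for the energy is the same as an upper bound for $\Ham$. When $\Sigma$ is the unit sphere and $Y$ generates a rotation, the angular momentum is
\begin{equation}\label{J}
J=\frac1{8\pi}\int_\Sigma k(\nu,Y)\,d\Sigma=-\frac1{8\pi}\int_\Sigma\alpha_H(Y)\,d\Sigma.
\end{equation}

Our main construction is a family of vacuum balls bounded by the unit sphere. It shows that $\Ham(N,\beta)$ has no upper bound whenever
\begin{equation}\label{criterion}
2\int_\Gamma|\langle\beta,n\rangle|>\int_{S^2}|\dv\beta|
\end{equation}
for some great circle $\Gamma$ with unit conormal $n$. The factor $2$ cannot be increased. We draw two conclusions.

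First, $J$ is unbounded on vacuum balls, although their energy, volume and diameter stay bounded (Theorem \ref{thm_J}). With matter satisfying the dominant energy condition, the same happens for the angular momentum of \cite{cwy2} at a locally minimizing solution of the optimal embedding equation (Theorem \ref{thm_opt}). For maximal data we prove a bound that replaces the size inequality. For every surface and every $\beta$,
\begin{equation}\label{logbound}
\left|\int_\Sigma\alpha_H(\beta)\,d\Sigma\right|\leq C(\sigma,\beta)\left(1+\int_\Sigma\log^+\frac1{|H|}\,d\Sigma\right),
\end{equation}
provided $H_2(\Omega;\mathbb Z)=0$ (Theorem \ref{thm_log}). The examples attain this rate.

Second, on the unit sphere the Hamiltonian in \eqref{energy} is bounded above for every $\tau$ if and only if $V$ is constant (Theorem \ref{thm_static}). The observers of Wang and Yau are thus the only static ones with this property. It follows that the energies with anti-de Sitter, de Sitter and Schwarzschild reference have no lower bound in vacuum, even for convex embeddings close to the round one (Theorem \ref{thm_ref}).

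These results are related to earlier work as follows.

1) Inequalities between size, energy and angular momentum were proposed by Dain \cite{d1,d2}, following Bekenstein. Versions are proved for axially symmetric data in \cite{d1}, \cite{kx} and \cite{aky1}. Huang, Schoen and Wang \cite{hsw} showed that, without symmetry, the total mass does not control the total angular momentum. Their deformations take place near infinity. Here the size is bounded too, and the boundary is exactly round.

2) For embeddings into a static slice of anti-de Sitter space, positivity theorems are proved in \cite{wy0} and \cite{st}. For general embeddings, \cite{cwy3} and \cite{cwwy} prove local minimality, and \cite{aky1} proves a Penrose-type inequality under an admissibility hypothesis. It is remarked in \cite{cwwy} that straightforward positivity is not expected for a general static reference. We show that every lower bound fails, already for anti-de Sitter space. Convexity and closeness of the embedding to a static slice cannot replace a hypothesis on the filling.

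3) Gromov's conjecture that the boundary metric bounds the total mean curvature is treated in \cite{b1} and \cite{fhh}, and for $\int|H|$ in \cite{r}. The counterexamples in \cite{b2} and \cite{w} rely on very negative mean curvature. We treat the remaining boundary datum $\alpha_H$, and our examples are mean convex. Our upper bounds use the level set method of Stern \cite{s} and Hirsch--Kazaras--Khuri \cite{hkk}, in the form used by Alaee--Khuri--Yau \cite{aky2}. Theorem \ref{thm_grad} is a short deduction from their inequality.

We do not know whether \eqref{logbound} holds without maximality, and we do not determine its best constant.

\section{A family of vacuum balls bounded by the unit sphere}

Let $\tilde\sigma$ be the metric of the unit sphere $S^2\subset\R^3$. Let $\Gamma=\{x_3=0\}$ be the equator, with longitude $\phi$, and let $n=\nabla x_3/|\nabla x_3|$. Throughout this section $s(\phi)$ is a real trigonometric polynomial with
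\[
\kappa=\max|s|<1.
\]

\begin{theorem}\label{thm_balls}
Let $\Lambda\leq1$. There is $c>0$ such that for every small $\ell>0$ there is a vacuum ball with cosmological constant $\Lambda$ and boundary metric $\tilde\sigma$ with the following properties. Its metric is at most the round metric of the unit 3-dimensional hemisphere, $|H|\geq c\sqrt\ell$, and for every smooth vector field $\beta$ on $S^2$,
\begin{equation}\label{flux}
-\int_{S^2}\alpha_H(\beta)=\log\frac1\ell\,\int_\Gamma s\,\langle\beta,n\rangle\,d\phi+O(1)\qquad\text{as }\ell\to0.
\end{equation}
\end{theorem}

We use the conformal method. A hemisphere of $S^3$ is first flattened so that the two halves of its boundary nearly touch. This creates scalar curvature of the order of the inverse square of the distance to $\Gamma$. That is enough to support a transverse traceless tensor of the order of the inverse distance, whose flux diverges logarithmically.

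\subsection{The background metric}

Write the points of $\Omega=\{x\in S^3\subset\R^4: x_4\geq0\}$ as
\[
x=(\cos\theta\cos\phi,\ \cos\theta\sin\phi,\ y\cos\psi,\ y\sin\psi),\qquad y=\sin\theta,
\]
with $0\leq\theta\leq\pi/2$ and $0\leq\psi\leq\pi$. The boundary $\Sigma=S^2$ consists of the northern hemisphere $\psi=0$ and the southern hemisphere $\psi=\pi$, which meet along $\Gamma=\{y=0\}$. For $0<\ell\leq1$, set
\begin{equation}\label{metric}
\rho=\sqrt{y^2+\ell^2},\qquad h=y\sqrt{\ell/\rho},\qquad g=d\theta^2+\cos^2\theta\,d\phi^2+h^2d\psi^2.
\end{equation}

\begin{lemma}\label{lem_metric}
The metric $g$ is smooth on $\Omega$ and is at most the round metric. The boundary is totally geodesic with induced metric $\tilde\sigma$, and
\begin{equation}\label{scalar}
R\geq\frac1{2\rho^2}+\frac72.
\end{equation}
The smooth function $\Psi=\ell x_4/\rho^2$ vanishes on $\Sigma$ and satisfies
\begin{equation}\label{Psi}
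0\leq\Psi\leq\tfrac12,\qquad|\Delta_g\Psi|\leq C_0\rho^{-2},\qquad-\nu(\Psi)=\sqrt\ell\,\rho^{-3/2},
\end{equation}
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
The round metric exceeds $g$ by $(y^2-h^2)d\psi^2$. The coefficient is $y^4$ times a smooth nonnegative function of $y^2$, and $y^2d\psi=x_3dx_4-x_4dx_3$. Hence $g$ is smooth on all of $S^3$. The boundary is the fixed point set of the isometry $x_4\mapsto-x_4$, and its metric is read off from \eqref{metric}.

With primes denoting derivatives in $y$, we have
\[
\frac{h'}h=\frac1y-\frac y{2\rho^2},\qquad\frac{h''}h=-\frac1{4\rho^2}-\frac{5\ell^2}{4\rho^4}.
\]
The Laplacian of $\tilde\sigma$ acts on functions of $y$ as $(1-y^2)\partial_y^2-2y\partial_y$. The warped product formula therefore gives
\[
\frac R2=1-\frac{\Delta_{\tilde\sigma}h}h=3-\frac{y^2}{\rho^2}+(1-y^2)\left(\frac1{4\rho^2}+\frac{5\ell^2}{4\rho^4}\right)\geq\frac1{4\rho^2}+\frac74.
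\]

Next, $\Psi=G\sin\psi$ with $G=\ell y/\rho^2\leq1/2$. Thus $-\nu(\Psi)=G/h=\sqrt\ell\rho^{-3/2}$, and
\[
\Delta_g\Psi=\left[(1-y^2)\Big(G''+\frac{h'}hG'\Big)-2yG'-\frac G{h^2}\right]\sin\psi.
\]
Since $|G'|\leq\ell\rho^{-2}$ and $|G''|\leq C\ell\rho^{-3}$, all terms are $O(\rho^{-2})$ except possibly $G'/y$ and $G/h^2$. These combine to
\[
\frac{G'}y-\frac G{h^2}=-\frac{\rho-\ell}{y\rho^2}-\frac{2\ell y}{\rho^4},
\]
which is $O(\rho^{-2})$ because $\rho-\ell\leq y$.
\end{proof}

\subsection{A transverse traceless tensor}

Let $\epsilon>0$ be small, and let $\ell$ be small depending on $\epsilon$. Choose a smooth function $\chi(y)$ supported in $[\ell/\epsilon,\epsilon]$ such that
\[
0\leq\chi\leq1,\qquad|y\chi'|\leq\epsilon,\qquad\chi=1\ \text{ on }[e^{2/\epsilon}\ell/\epsilon,\ e^{-2/\epsilon}\epsilon].
\]
We use the orthonormal frame $e_1=\partial_\theta$, $e_2=\partial_\phi/\cos\theta$, $e_3=\partial_\psi/h$. Let $k_0$ be the trace-free symmetric tensor whose only nonzero components are
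\begin{equation}\label{q0}
(k_0)_{13}=(k_0)_{31}=q_0=-\frac{\ell\,s\chi}{2h^2\cos\theta}=-\frac{s\chi\rho}{2y^2\cos\theta}.
\end{equation}

\begin{lemma}\label{lem_TT}
There is a smooth trace-free and divergence-free symmetric tensor $k$ on $(\Omega,g)$ such that
\begin{equation}\label{kbounds}
|k_0|^2\leq\frac{\kappa^2+C\epsilon}{2\rho^2},\qquad|\dv k_0|\leq\frac{C\epsilon}{\rho^2},\qquad|k-k_0|\leq C\epsilon\sqrt\ell\,\rho^{-3/2},
\end{equation}
where $C$ depends only on $s$. For fixed $\epsilon$ and $\beta$,
\begin{equation}\label{kflux}
\int_\Sigma k(\nu,\beta)=\int_\Sigma k_0(\nu,\beta)+O(1)=\log\frac1\ell\,\int_\Gamma s\,\langle\beta,n\rangle\,d\phi+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Consider trace-free tensors with
\[
k_{11}=k_{33}=p,\qquad k_{22}=-2p,\qquad k_{13}=q,\qquad k_{23}=v,\qquad k_{12}=0.
\]
The components of the divergence are
\begin{align*}
(\dv k)_1&=p_\theta-3p\tan\theta+\frac{q_\psi}h,\\
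(\dv k)_2&=-\frac{2p_\phi}{\cos\theta}+\frac{v_\psi}h,\\
(\dv k)_3&=\frac{(h^2q\cos\theta)_\theta}{h^2\cos\theta}+\frac{v_\phi}{\cos\theta}+\frac{p_\psi}h.
\end{align*}
On the support of $\chi$ we have $\rho/y=1+O(\epsilon^2)$ and $\cos\theta=1+O(\epsilon^2)$. Together with \eqref{q0}, this gives the first two bounds in \eqref{kbounds}.

Put $(\tilde p,\tilde q,\tilde v)=\ell^{-1}h^2\cos\theta\,(p,q,v)$, and introduce a coordinate $\xi$ by $d\xi=d\theta/h$. The equation $\dv k=0$ becomes
\begin{equation}\label{system}
\begin{split}
\tilde p_\psi+\tilde q_\xi&=-\frac h{\cos\theta}\,\tilde v_\phi,\\
\tilde q_\psi+\tilde p_\xi&=2(h_\theta+h\tan\theta)\,\tilde p,\\
\tilde v_\psi&=\frac{2h}{\cos\theta}\,\tilde p_\phi.
\end{split}
\end{equation}
We treat $\psi\in[0,\pi]$ as time and prescribe $\tilde p=\tilde v=0$ and $\tilde q=\tilde q_0=-s\chi/2$ at $\psi=0$. The unknowns take values in the trigonometric polynomials in $\phi$ of degree at most that of $s$, on which $\partial_\phi$ is a bounded operator. Thus \eqref{system} is a linear hyperbolic system in $(\xi,\psi)$ with speeds $1$, $-1$ and $0$. Since $0\leq h\leq1$ and $|h_\theta|\leq1$, its coefficients are bounded on $\{y\leq1/2\}$, uniformly in $\ell$.

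We have $0\leq\partial_\xi\log y\leq\sqrt{\ell/\rho}\leq1$. So $y$ and $\rho$ change by at most a factor $e^\pi$ on a $\xi$-interval of length $\pi$. By finite propagation speed, the system has a smooth solution supported in
\[
e^{-\pi}\ell/\epsilon\leq y\leq e^\pi\epsilon.
\]
This set avoids the axes $y=0$ and $y=1$, so the solution defines a smooth tensor $k$ on $\Omega$.

The vector $Z=(\tilde p,\tilde q-\tilde q_0,\tilde v)$ vanishes at $\psi=0$. It solves \eqref{system} with the additional source $-\partial_\xi\tilde q_0$ in the first equation. Integration along the characteristics and Gronwall's inequality give
\[
|Z(\xi,\phi,\psi)|\leq C\sup_{|\xi'-\xi|\leq\pi,\ \phi'}|\partial_\xi\tilde q_0(\xi',\phi')|\leq C\epsilon\sqrt{\ell/\rho}.
\]
On the support of $Z$ we have $\ell/(h^2\cos\theta)\leq C/\rho$. This proves the third bound in \eqref{kbounds}.

The area element of $\Sigma$ is $dy\,d\phi$, and $\int_0^1\sqrt\ell\rho^{-3/2}dy$ is bounded. This gives the first equality in \eqref{kflux}. On the northern hemisphere $\nu=-e_3$ and $e_1=n$, while on the southern one $\nu=e_3$ and $e_1=-n$. Hence $k_0(\nu,\beta)=-q_0\langle\beta,n\rangle$ on both. Near $\Gamma$, the function $\langle\beta,n\rangle$ differs by $O(y)$ from its value on $\Gamma$. Moreover,
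\[
\int_0^1\frac{\chi\rho}{2y^2\cos\theta}\,dy=\frac12\log\frac1\ell+O(1).
\]
Adding the contributions of the two hemispheres gives the second equality.
\end{proof}

\subsection{The conformal factor}

\begin{proof}[Proof of Theorem \ref{thm_balls}]
Let $\delta=(1-\kappa^2)/4$. By \eqref{scalar} and \eqref{kbounds}, for small $\epsilon$ we have
\begin{equation}\label{slack}
|k|^2\leq\rho^{-2},\qquad R-|k|^2\geq\delta\rho^{-2}+\tfrac72.
\end{equation}
The pair $(u^4g,u^{-2}k)$ is maximal and vacuum with cosmological constant $\Lambda$ if $u>0$ solves the Lichnerowicz equation
\[
L(u)=-8\Delta_gu+Ru-|k|^2u^{-7}-2\Lambda u^5=0.
\]
We solve it with $u=1$ on $\Sigma$.

Let $u_+=1-c\Psi$ with $0<c<1$. By \eqref{Psi}, \eqref{slack} and $\Lambda\leq1$,
\[
L(u_+)\geq-\frac{8cC_0}{\rho^2}+\frac{u_+}{\rho^2}\left(\delta-(u_+^{-8}-1)\right).
\]
This is nonnegative if $c$ is small depending only on $\delta$. Fix such a $c$.

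Let $\Lambda^-=\max(-\Lambda,0)$, and let $u_-$ solve
\[
-8\Delta_gu_-+(R+2\Lambda^-)u_-=0,\qquad u_-|_\Sigma=1.
\]
Then $0<u_-\leq1$, and hence $L(u_-)\leq0$. Since $-8\Delta_gu_++(R+2\Lambda^-)u_+\geq L(u_+)\geq0$, the maximum principle gives $u_-\leq u_+$. The method of sub- and supersolutions yields a smooth solution with $u_-\leq u\leq u_+\leq1$.

For the data $(u^4g,u^{-2}k)$, the boundary metric is $\tilde\sigma$ and the tensor along $\Sigma$ is still $k$. Since $\tr_\Sigma k_0=0$, we obtain
\[
H_\nu=4\nu(u)\geq4\nu(u_+)=4c\sqrt\ell\,\rho^{-3/2},\qquad|P|\leq C\epsilon\sqrt\ell\,\rho^{-3/2}.
\]
Now fix $\epsilon$ so small that $|P|\leq H_\nu/4$. As $\rho\leq\sqrt2$, it follows that $|H|\geq c\sqrt\ell$. Also $|B|\leq1$ in \eqref{data}, so $\int dB(\beta)=-\int B\dv\beta=O(1)$. Thus \eqref{flux} follows from \eqref{kflux}.
\end{proof}

\begin{cor}\label{cor_criterion}
Suppose $\beta$ satisfies \eqref{criterion} for some great circle. Then for every lapse $N>0$ and every $\Lambda\leq1$, the Hamiltonian $\Ham(N,\beta)$ is unbounded above on the vacuum balls with cosmological constant $\Lambda$ and boundary metric $\tilde\sigma$.
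\end{cor}

\begin{proof}
We may assume that the circle is the equator. Approximating the sign of $\langle\beta,n\rangle$, we find a trigonometric polynomial $s$ with $\max|s|<1$ and
\[
2\int_\Gamma s\,\langle\beta,n\rangle>\int_{S^2}|\dv\beta|.
\]
For the data of Theorem \ref{thm_balls}, the bound $|H|\geq c\sqrt\ell$ gives
\[
\Phi(N|H|,\dv\beta)\geq-\frac12|\dv\beta|\log\frac1\ell-C.
\]
Therefore
\[
\Ham(N,\beta)\geq\frac12\log\frac1\ell\left(2\int_\Gamma s\,\langle\beta,n\rangle-\int_{S^2}|\dv\beta|\right)-C,
\]
which tends to infinity as $\ell\to0$.
\end{proof}

\section{Upper bounds for the Hamiltonian}

In this section $(\Sigma,\sigma)$ is a closed surface and $(\Omega,g,k)$ is a filling with $H_2(\Omega;\mathbb Z)=0$. We write $\nabla,\Delta$ for the operators on $\Sigma$ and $\bar\nabla,\bar\Delta$ for those on $\Omega$. Constants never depend on the filling.

For a smooth function $f$ on $\Sigma$, the problem
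\begin{equation}\label{harmonic}
\bar\Delta u+(\tr k)|\bar\nabla u|=0,\qquad u|_\Sigma=f
\end{equation}
has a solution in $C^{2,\alpha}$ \cite[Section 4.1]{hkk}. Set
\[
b=\sinh^{-1}\frac{\nu(u)}{|\nabla f|},\qquad I(u)=\int_\Omega\left(\frac{\big|\bar\nabla^2u+|\bar\nabla u|k\big|^2}{2|\bar\nabla u|}+\mu|\bar\nabla u|+\mathcal J(\bar\nabla u)\right).
\]
We quote the following inequality from \cite[Proposition 3.1]{ahk}; see also \cite[Proposition 2.1]{aky2}:
\begin{equation}\label{level}
I(u)+\int_\Sigma\left(H_\nu|\bar\nabla u|+P\nu(u)-k(\nu,\nabla f)-\langle\nabla f,\nabla b\rangle\right)\leq2\pi\int_\R\chi(u^{-1}(a))\,da.
\end{equation}
Here $\chi$ is the Euler characteristic, and the term containing $b$ is integrated over $\{\nabla f\neq0\}$.

\begin{lemma}\label{lem_level}
If $f$ is a Morse function, then
\begin{equation}\label{logint}
\int_\Sigma|\nabla^2f|\log^+\frac1{|\nabla f|}\leq C
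\end{equation}
and
\begin{equation}\label{level2}
I(u)+\int_\Sigma\left(H_\nu|\bar\nabla u|+P\nu(u)-k(\nu,\nabla f)+b\Delta f\right)\leq C,
\end{equation}
where $C$ depends only on $\sigma$ and an upper bound for $\|f\|_{C^3}$.
\end{lemma}

\begin{proof}
Let $\zeta=\nabla f$ and $\zeta_\lambda=\min(1,\lambda/|\zeta|)\zeta$. Then $\langle\nabla\zeta,\nabla\zeta_\lambda\rangle$ is nonnegative, and it equals $|\nabla^2f|^2$ where $|\zeta|<\lambda$. Integration by parts gives
\[
\int_{|\nabla f|<\lambda}|\nabla^2f|^2\leq\int_\Sigma\langle\nabla^*\nabla\zeta,\zeta_\lambda\rangle\leq C\lambda.
\]
Hence $\int_{|\nabla f|<\lambda}|\nabla^2f|\leq C\sqrt\lambda$. Integrating against $d\lambda/\lambda$ over $(0,1)$ proves \eqref{logint}.

A closed component of a regular level set of $u$ would bound a region, because $H_2(\Omega;\mathbb Z)=0$. The maximum principle excludes this. So $\chi(u^{-1}(a))$ is at most the number of components of $f^{-1}(a)$. By Fenchel's theorem in a Euclidean space that contains $\Sigma$ isometrically, every closed curve in $\Sigma$ satisfies $\int(1+|\kappa_g|)\geq c(\sigma)>0$. Level curves of $f$ have $|\kappa_g|\leq|\nabla^2f|/|\nabla f|$. By the coarea formula, the right side of \eqref{level} is at most $C\int_\Sigma(|\nabla f|+|\nabla^2f|)$.

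Finally, $b$ has at most logarithmic singularities at the finitely many critical points of $f$. We may therefore integrate the term $\langle\nabla f,\nabla b\rangle$ by parts, which gives \eqref{level2}.
\end{proof}

We first consider gradient shifts. No convexity of $\sigma+d\tau^2$ and no admissibility condition is needed.

\begin{theorem}\label{thm_grad}
Suppose $\sigma$ has positive Gauss curvature. For smooth functions $N>0$ and $\tau$ there is a constant $C$ such that $\Ham(N,\nabla\tau)\leq C$ for every filling of $\sigma$ that satisfies the dominant energy condition and has $H_2(\Omega;\mathbb Z)=0$.
\end{theorem}

\begin{proof}
Assume first that $\tau$ is a Morse function, and take $f=-\tau$. We have $I(u)\geq0$, and \eqref{data} gives
\[
H_\nu|\bar\nabla u|+P\nu(u)=|\nabla\tau||H|\cosh(b+B).
\]
So \eqref{level2} implies
\[
\int_\Sigma\left[|\nabla\tau||H|\cosh(b+B)-(b+B)\Delta\tau-\alpha_H(\nabla\tau)\right]\leq C.
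\]
By \eqref{Phi}, the same bound holds for $\int_\Sigma[\Phi(|\nabla\tau||H|,\Delta\tau)-\alpha_H(\nabla\tau)]$. Since $0<\partial_z\Phi\leq1+|w|/z$,
\[
\Phi(N|H|,\Delta\tau)\leq\Phi(|\nabla\tau||H|,\Delta\tau)+N|H|+|\Delta\tau|\log^+\frac N{|\nabla\tau|}.
\]
The integral of the last term is bounded by \eqref{logint}. By the theorem of Liu and Yau \cite{ly}, $\int_\Sigma|H|$ is at most the total mean curvature of the isometric embedding of $\sigma$ into $\R^3$. This proves the bound for Morse functions. The constant is uniform for $\tau$ bounded in $C^3$, so the general case follows by approximation.
\end{proof}

For $\beta=\nabla x_3$ on the unit sphere, both sides of \eqref{criterion} equal $4\pi$. Theorem \ref{thm_grad} thus shows that Corollary \ref{cor_criterion} is false if $2$ is replaced by a larger number.

Next we allow arbitrary shifts and arbitrary boundary metrics.

\begin{theorem}\label{thm_log}
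Let $\beta$ be a smooth vector field on a closed surface $(\Sigma,\sigma)$. Then \eqref{logbound} holds for every maximal filling that satisfies the dominant energy condition and has $H_2(\Omega;\mathbb Z)=0$.
\end{theorem}

\begin{proof}
Set $\mathcal L=1+\int_\Sigma\log^+(1/|H|)$. The hypotheses give $R\geq|k|^2+2|\dv k|$. We apply Lemma \ref{lem_level} to the data $(\Omega,g,0)$, so that $u$ is the harmonic extension of a Morse function $f$. We have $|b|\leq\log(2|\bar\nabla u|/|\nabla f|)$, and the inequality $\log z\leq z$ gives
\[
|b\Delta f|\leq\frac12H_\nu|\bar\nabla u|+|\Delta f|\log^+\frac{4|\Delta f|}{H_\nu|\nabla f|}.
\]
Since $H_\nu\geq|H|$, it follows from \eqref{logint} and \eqref{level2} that
\begin{equation}\label{bulk}
\int_\Omega\left(\frac{|\bar\nabla^2u|^2}{|\bar\nabla u|}+R|\bar\nabla u|\right)+\int_\Sigma H_\nu|\bar\nabla u|\leq C\mathcal L.
\end{equation}
By the Cauchy--Schwarz inequality, we then also have
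\begin{equation}\label{bulk2}
\int_\Omega\left(|k||\bar\nabla^2u|+|\dv k||\bar\nabla u|\right)\leq C\mathcal L.
\end{equation}

Let $u_1,u_2$ be the harmonic extensions of Morse functions $f_1,f_2$, and put $Q=u_1\bar\nabla u_2-u_2\bar\nabla u_1$. Because $k$ is symmetric,
\[
\int_\Sigma k(\nu,Q)=\int_\Omega\left[(\dv k)(Q)+\langle k,\,u_1\bar\nabla^2u_2-u_2\bar\nabla^2u_1\rangle\right].
\]
The right side is $O(\mathcal L)$ by \eqref{bulk2} and the maximum principle. The normal part of $Q$ contributes $-\int_\Sigma P\langle Q,\nu\rangle$ to the left side. This is $O(\mathcal L)$ by \eqref{bulk}, since $|P|<H_\nu$. Hence
\begin{equation}\label{kbeta}
\left|\int_\Sigma k(\nu,\beta)\right|\leq C\mathcal L
\end{equation}
for $\beta=f_1\nabla f_2-f_2\nabla f_1$. By approximation, this holds for all smooth $f_1$ and $f_2$. Taking one function to be $1$ shows that it holds for gradients. It therefore holds for
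\[
2f_1\nabla f_2=(f_1\nabla f_2-f_2\nabla f_1)+\nabla(f_1f_2).
\]
Every vector field is a finite sum of such fields, so \eqref{kbeta} holds in general.

Applying \eqref{bulk} to finitely many Morse functions with no common critical point, we get $\int_\Sigma H_\nu\leq C\mathcal L$. Since
\[
|B|\leq\log\frac{2H_\nu}{|H|}\leq2H_\nu+\log^+\frac1{|H|},
\]
we obtain $|\int_\Sigma dB(\beta)|\leq C\mathcal L$. The theorem follows from \eqref{data} and \eqref{kbeta}.
\end{proof}

\section{Angular momentum}

Let $Y=x_1\partial_3-x_3\partial_1$ on the unit sphere, and define $J$ by \eqref{J}. The Wang--Yau energy of the standard embedding into $\R^3\subset\R^{3,1}$ is the Liu--Yau energy
\[
E_0=1-\frac1{8\pi}\int_\Sigma|H|<1.
\]

\begin{theorem}\label{thm_J}
There are constants $C$ and $\eta_0>0$ with the following properties.

\noindent(1) If $0<\eta<\eta_0$, every maximal filling of the unit sphere with $H_2(\Omega;\mathbb Z)=0$ and $|H|\geq\eta$ that satisfies the dominant energy condition has $|J|\leq C\log(1/\eta)$.

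\noindent(2) For every $a<1/\pi$ and all sufficiently small $\eta$, there is a vacuum ball bounded by the unit sphere with $|H|\geq\eta$ and $J\geq a\log(1/\eta)$. Its volume and diameter are at most those of the unit hemisphere.
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{thm_log}. For (2), note that $\langle Y,n\rangle=\cos\phi$ on $\Gamma$ and $\int_\Gamma|\cos\phi|\,d\phi=4$. Choose $s$ with $\max|s|<1$ and $\int_\Gamma s\cos\phi\,d\phi>4\pi a$. Apply Theorem \ref{thm_balls} with $c\sqrt\ell=\eta$. Then
\[
8\pi J=2\log\frac1\eta\,\int_\Gamma s\cos\phi\,d\phi+O(1),
\]
which exceeds $8\pi a\log(1/\eta)$ for small $\eta$.
\end{proof}

An observer rotating with angular velocity $\omega$ has lapse $1$ and shift $\omega Y$. Its energy relative to the flat ball is $1-\Ham(1,\omega Y)/8\pi=E_0-\omega J$. Since $k\mapsto-k$ reverses $J$, we obtain the following.

\begin{cor}
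For every $\omega\neq0$, the energy $E_0-\omega J$ is unbounded below on the vacuum balls bounded by the unit sphere.
\end{cor}

The angular momentum of \cite{cwy2} is defined at a solution of the optimal embedding equation. For the standard embedding with $\tau=0$, that equation reduces to $\dv\alpha_H=0$; see \cite[Section 4]{cwy0}. The conserved quantity associated with $Y$ is then \eqref{J}. We show that it is unbounded as well.

\begin{theorem}\label{thm_opt}
For every $A>0$, the unit sphere has a maximal filling by a ball with $\mu>|\mathcal J|$ such that $|H|$ is constant, $\dv\alpha_H=0$ and $J>A$. The standard embedding is a solution of the optimal embedding equation and a local minimum of the Wang--Yau energy. Its energy is less than $1$ and its angular momentum is greater than $A$.
\end{theorem}

\begin{proof}
Take $g$ and $k_0$ from Section 2, with $s=\frac12\cos\phi$. By \eqref{scalar} and \eqref{kbounds}, we may fix $\epsilon$ so that $R>|k_0|^2+2|\dv k_0|$. By \eqref{kflux}, we may then fix $\ell$ so that $\int_\Sigma k_0(\nu,Y)>8\pi A$. These data have $H_\nu=P=0$.

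Let $B$ solve $\Delta B=\dv\,(k_0(\nu,\cdot)|_\Sigma)$. Choose a smooth function $\varphi$ and a smooth trace-free symmetric tensor $m$ on $\Omega$ such that along $\Sigma$,
\[
\varphi=0,\qquad4\nu(\varphi)=\cosh B,\qquad m=\sinh B\left(\tfrac12\tilde\sigma-\nu\otimes\nu\right).
\]
For small $\eta>0$, the data $((1+\eta\varphi)^4g,\ k_0+\eta m)$ are maximal and satisfy $\mu>|\mathcal J|$. Their boundary metric is $\tilde\sigma$, and $H_\nu=\eta\cosh B$ and $P=\eta\sinh B$. By \eqref{data}, $|H|=\eta$, and $\alpha_H=-k_0(\nu,\cdot)|_\Sigma+dB$ is divergence-free. The value of $J$ is unchanged.

By \cite[Theorem 2]{cwy1}, a critical point of the Wang--Yau energy with $|H_0|>|H|>0$ is a local minimum. Here $|H_0|=2$.
\end{proof}

\section{Static observers}

We now turn to the shifts $\beta=V^2\nabla\tau$ that occur in \eqref{energy}. Gradient fields can attain equality in \eqref{criterion} but never satisfy it strictly. We show that any nonconstant $V$ tips the balance.

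\subsection{Nonconstant static potentials}

\begin{lemma}\label{lem_V}
Let $V$ be a smooth positive nonconstant function on $S^2$. There is a smooth function $\tau$ such that $\beta=V^2\nabla\tau$ satisfies \eqref{criterion} for some great circle.
\end{lemma}

\begin{proof}
Choose a great circle $\Gamma$ on which $n(V)$ is not identically zero. Let $S_\pm$ be the hemispheres it bounds, with $n$ pointing into $S_+$. Let $\mathcal N_\pm$ be the Dirichlet-to-Neumann operator of $\dv(V^2\nabla\,\cdot\,)$ on $S_\pm$. It sends boundary values to $V^2$ times the outward normal derivative of the solution.

These are nonnegative self-adjoint classical pseudodifferential operators of order one on $\Gamma$. They have the same elliptic principal symbol, and their kernels consist of the constants; see \cite{lu}. By the theorem of Kohn and Vogelius \cite{kv}, the Dirichlet-to-Neumann operator of a smooth conductivity on the disc determines the normal derivative of the conductivity on the boundary. Both hemispheres are conformal to the disc by maps that agree on $\Gamma$, and the outward derivatives of $V^2$ from the two sides are opposite. Hence $\mathcal N_+\neq\mathcal N_-$.

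Define
\[
T=(\mathcal N_++\mathcal N_-)^{-1}(\mathcal N_--\mathcal N_+),
\]
where the inverse is taken on functions of mean zero. This operator is nonzero and has order $-1$, so it is continuous from $L^2(\Gamma)$ to $C^0(\Gamma)$. Choose a smooth $s_0$ with $|s_0|\leq1$ and $Ts_0\neq0$. Since $Ts_0$ has mean zero, there are points $p,q\in\Gamma$ with $Ts_0(p)>Ts_0(q)$. Modifying $s_0$ on very short arcs around $p$ and $q$, we obtain a smooth $s$ for which, with $m=Ts$,
\[
|s|\leq1,\qquad s(p)=s(q)=1,\qquad m(p)>m(q).
\]

Let $F$ solve $\dv(V^2\nabla F)=0$ on $S_\pm$ with boundary values $m\pm s$. By the definition of $T$, we have $\mathcal N_+(m+s)+\mathcal N_-(m-s)=0$. Green's formula on the two hemispheres thus gives, for every smooth $\tau$ and $\beta=V^2\nabla\tau$,
\begin{equation}\label{green}
\int_{S^2}F\dv\beta=-2\int_\Gamma s\,\langle\beta,n\rangle.
\end{equation}
The limit of $F$ at $p$ from $S_+$ exceeds its limit at $q$ from $S_-$ by $2+m(p)-m(q)>2$. We can therefore choose smooth nonnegative functions $w_\pm$ of integral one, supported inside $S_\pm$ near $p$ and $q$ respectively, with $\int F(w_+-w_-)>2$. Solve $\dv(V^2\nabla\tau)=w_+-w_-$. Then \eqref{green} gives
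\[
2\int_\Gamma|\langle\beta,n\rangle|>2=\int_{S^2}|\dv\beta|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm_static}
Let $V$ be a smooth positive function on the unit sphere, and put
\[
\Ham_{V,\tau}=\Ham\left(V\sqrt{1+V^2|\nabla\tau|^2},\,V^2\nabla\tau\right).
\]
The following are equivalent.

\noindent(1) $V$ is constant.

\noindent(2) For every smooth $\tau$, $\Ham_{V,\tau}$ is bounded above on the fillings with $H_2(\Omega;\mathbb Z)=0$ that satisfy the dominant energy condition.

\noindent(3) For every $\tau$ in some $C^\infty$ neighborhood of $0$, $\Ham_{V,\tau}$ is bounded above on the vacuum balls.
\end{theorem}

\begin{proof}
Theorem \ref{thm_grad} shows that (1) implies (2), and (2) clearly implies (3). Suppose $V$ is not constant, and take $\tau$ from Lemma \ref{lem_V}. Condition \eqref{criterion} is invariant under scaling of $\beta$. By Corollary \ref{cor_criterion}, $\Ham_{V,\epsilon\tau}$ is unbounded above on the vacuum balls for every $\epsilon>0$. So (3) fails.
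\end{proof}

\subsection{Curved reference spacetimes}

It remains to realize such pairs $(V,\tau)$ by isometric embeddings. Consider a reference spacetime
\begin{equation}\label{reference}
-V(r)^2dt^2+U(r)^{-2}dr^2+r^2\tilde\sigma,
\end{equation}
where $U$ and $V$ are smooth and positive near $r=1$. Let $X_0$ be the standard embedding of the unit sphere as $\{t=0,\ r=1\}$. Off-center round spheres in the static slice go back to Li and Wang \cite{lw}. We need a version with a prescribed time function.

\begin{lemma}\label{lem_embed}
Fix $j\geq5$ and $0<\alpha<1$, and let $\mathcal E$ be the span of $x_1,x_2,x_3$. For each smooth $\tau$ that is small in $C^{j,\alpha}$ and each small $a\in\mathcal E$, there is a smooth isometric embedding of $\tilde\sigma$ into \eqref{reference} with time function $\tau$ and radial function $r=1+a+w$, where $w\perp\mathcal E$. The function $w\in C^{j,\alpha}$ depends continuously on $(\tau,a)$. The embedding tends to $X_0$ in $C^{j-3}$ as $(\tau,a)\to0$.
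\end{lemma}

\begin{proof}
For functions $\tau$ and $r$ on $S^2$, let
\[
\sigma'=r^{-2}\left(\tilde\sigma+V(r)^2d\tau^2-U(r)^{-2}dr^2\right).
\]
Suppose its Gauss curvature $K'$ equals $1$. Then there is an isometry $\Theta$ from $(S^2,\sigma')$ to the unit sphere, and $(\tau,r,\Theta)$ is an isometric embedding of $\tilde\sigma$.

The metric $\sigma'$ is induced on the graph of $(\tau,r)$ by a fixed indefinite metric on an open subset of $S^2\times\R^2$. By the Gauss equation, $K'$ involves only two derivatives of $(\tau,r)$. It therefore defines a smooth map from $C^{j,\alpha}\times C^{j,\alpha}$ to $C^{j-2,\alpha}$ near $(0,1)$. Its derivative in $r$ at that point is $\Delta+2$, which is invertible on $\mathcal E^\perp$. The implicit function theorem gives $w(\tau,a)\perp\mathcal E$ such that $K'=1+\lambda$ for some $\lambda\in\mathcal E$. By elliptic regularity, $r$ is smooth.

The Kazdan--Warner identity \cite{be} states that $\int Z(K')\,dA_{\sigma'}=0$ for every conformal Killing field $Z$ of $\sigma'$. These fields form the kernel of an elliptic operator. The kernel has constant dimension six, so it varies continuously with $\sigma'$. Since $\nabla\lambda$ is conformal Killing for $\tilde\sigma$, we can choose $Z$ with $|Z-\nabla\lambda|\leq o(1)\|\lambda\|$ as $(\tau,a)\to0$. The identity then forces $\lambda=0$ for small $(\tau,a)$.

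Finally, $\Theta$ can be normalized by a rotation so that it tends to the identity in $C^{j-3}$ as $(\tau,a)\to0$.
\end{proof}

\begin{theorem}\label{thm_ref}
Suppose $V'(1)\neq0$ in \eqref{reference}. For every $i\geq2$, each $C^i$ neighborhood of $X_0$ contains a smooth isometric embedding $X$ of the unit sphere, with strictly convex projection $\widehat\Sigma$, such that for every $\Lambda\leq1$,
\[
\inf E(\Sigma,X)=-\infty.
\]
The infimum is over the vacuum balls with cosmological constant $\Lambda$ bounded by the unit sphere.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem_embed} with $j=i+3$, and fix a small $a\neq0$. For $\tau=0$ the radial function $r_0$ is nonconstant, and hence so is $V(r_0)$. By Lemma \ref{lem_V}, there is $\tau$ such that $V(r_0)^2\nabla\tau$ satisfies \eqref{criterion}.

Let $X_\epsilon$ be the embedding given by $(\epsilon\tau,a)$, and let $r_\epsilon$ be its radial function. Its shift, divided by $\epsilon$, is $V(r_\epsilon)^2\nabla\tau$. This tends to $V(r_0)^2\nabla\tau$ in $C^1$ as $\epsilon\to0$. Condition \eqref{criterion} is open in $C^1$ and invariant under scaling, so the shift of $X_\epsilon$ satisfies it for small $\epsilon>0$.

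Fix such an $\epsilon$ and put $X=X_\epsilon$. If $a$ and $\epsilon$ are small enough, $X$ lies in the given neighborhood. Its projection is strictly convex, since the sphere $r=1$ has second fundamental form $U(1)\tilde\sigma$. The first term of \eqref{energy} is now a fixed number, while $\Ham$ is unbounded above by Corollary \ref{cor_criterion}.
\end{proof}

The theorem applies to $U^2=V^2=1-2M/r-\Lambda r^2/3$ whenever this is positive at $r=1$ and $M\neq\Lambda/3$. For $\Lambda\leq1$, the filling may be taken vacuum with the same cosmological constant as the reference. This covers anti-de Sitter space for every $\Lambda<0$, de Sitter space for $0<\Lambda\leq1$, and the Schwarzschild spacetime for $0<M<1/2$. For Minkowski space, $V$ is constant and Theorem \ref{thm_grad} bounds the energy from below.

\end{document}
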